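\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=2.6cm]{geometry}

\def\ep{\varepsilon}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\Sp{\mathbb S^{N-1}}
\def\uv{\underline v}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\newtheorem{assumption}[theo]{Assumption}
\numberwithin{equation}{section}

\title{Rigidity or universality of monostable fronts in periodic media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\begin{abstract}
We consider the equation $\partial_tu=\Delta u+a(x)f(u)$ in $\R^N$, where $f$ is a given monostable nonlinearity and $a$ is positive and periodic. At large scales, its fronts move with a normal velocity $c_a^*(n)$ which depends on their direction. We ask which laws of motion arise as $a$ varies, and we prove a sharp alternative when $N\ge3$. If $2\int_0^uf\le f'(0)u^2$ for all $u$, then in every medium the speeds in any two directions differ by a factor at most $2$, and this factor is optimal. If this inequality fails at a single value of $u$, then every positive continuous function on the sphere is a uniform limit of speed functions $c_a^*$. In particular, the invasion shapes are then dense among the convex bodies having the origin in their interior. In the plane, we obtain the same density with weak Allee or Arrhenius nonlinearities of large exponent.
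\end{abstract}

\section{Introduction}

We are concerned with the reaction-diffusion equation
\begin{equation}\label{eq}
\partial_tu=\Delta u+a(x)f(u),\qquad x\in\R^N,
\end{equation}
and with the associated rescaled problem
\[
(P^\ep)\quad\begin{cases}
\partial_tu^\ep=\ep\Delta u^\ep+\dfrac1\ep\,a\Big(\dfrac x\ep\Big)f(u^\ep)&\text{in }(0,\infty)\times\R^N,\\[4pt]
u^\ep(0,x)=g(x)&\text{in }\R^N.
\end{cases}
\]
Here $f$ is the growth law of a population, or the kinetics of a reaction, and $a$ describes the environment. By a \emph{medium} we mean a positive function $a\in C^\infty(\R^N)$ which is $L\Z^N$-periodic for some $L>0$.

\begin{assumption}[Monostable nonlinearity]\label{hyp}
The function $f\in C^2([0,1])$ vanishes at $0$ and $1$, is positive in $(0,1)$, and is nonincreasing near $1$.
\end{assumption}

We extend $f$ by $0$ outside $[0,1]$, denote by $K$ its Lipschitz constant, and set
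\[
F(u):=\int_0^uf,\qquad \alpha:=f'(0),\qquad \beta:=\sup_{0<u\le1}\frac{2F(u)}{u^2}\ \ge\alpha.
\]

Alfaro and Giletti \cite{AG} proved that, for convex initial supports, the solution of $(P^\ep)$ develops as $\ep\to0$ a sharp interface which moves by
\begin{equation}\label{law}
V_n=c_a^*(n),
\end{equation}
where $c_a^*(n)$ is the minimal speed of the pulsating fronts of \eqref{eq} in the direction $n$. This raises the question of what the law \eqref{law} can be. Under the KPP condition $f(u)\le\alpha u$, the speed is given by a linear eigenvalue problem \cite{GF,Wei,BHN}. It is then even in $n$, and its homogeneous extension is convex, so that \eqref{law} obeys the Huygens principle. Without the KPP condition, the linear formula may fail. The function $c_a^*$ is positive and continuous \cite{AG2}, and our goal is to find out whether its shape is constrained in any other way.

We show that, for $N\ge3$, the answer depends only on whether $\beta=\alpha$ or $\beta>\alpha$. In the first case the anisotropy is universally bounded. In the second case every law is possible, up to an arbitrarily small error. This borderline is not the KPP condition: adding a thin and tall bump to $u(1-u)$ near $u=1/2$ destroys that condition but keeps $\beta=\alpha$. Nor is it the borderline between pulled and pushed homogeneous fronts. Indeed $f(u)=u(1-u)(1+ku)$ satisfies $\beta>\alpha$ as soon as $k>1$, while its homogeneous minimal speed is the linear one up to $k=2$ \cite{HR}.

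\medskip

Let us compare this with earlier works. The closest one is that of Ding and Giletti \cite{DG}, on \emph{bistable} equations. Letting the whole reaction $f(x,u)$ vary, they prescribe the speeds in finitely many rational directions, and they conjecture that every continuous speed function is admissible. We prove a monostable counterpart of this conjecture, in the sense of uniform approximation. For $N\ge3$ the nonlinearity is fixed in advance, and the reaction is never negative, so that no region can absorb or block the solution.

For nonnegative reactions, Ducasse \cite{Duc} found anisotropy effects caused by periodic holes. Lin and Zlato\v s \cite{LZ} deduced from the work of Caffarelli, Lee and Mellet \cite{CLM} that some planar ignition reactions have a nonconvex effective Hamiltonian. Recently, Guo, Hamel and Rossi \cite{GHR} established the Huygens principle for KPP, ignition and bistable reactions, assuming that $c^*$ is the support function of the invasion shape. Our results show that, for monostable reactions, these two functions can differ by an arbitrarily large factor. Finally, the condition $\beta=\alpha$ is due to Lucia, Muratov and Novaga \cite{LMN}, who showed that it implies the selection of the linear speed when the equation is invariant in the direction of propagation.

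\section{Some known facts}\label{s:known}

\subsection{Pulsating fronts and spreading}

A \emph{pulsating front} with speed $c>0$ in the direction $n\in\Sp$ is an entire solution $0<u<1$ of \eqref{eq} such that $u(t+k\cdot n/c,x+k)=u(t,x)$ for all $k\in L\Z^N$, which tends locally uniformly to $0$ as $t\to-\infty$ and to $1$ as $t\to+\infty$. We call \emph{front-like} a continuous datum $0\le u_0\le1/2$ which equals $0$ for large $x\cdot n$ and $1/2$ for large $-x\cdot n$.

\begin{theo}[Minimal speed and spreading, \cite{BH,Wei,AG2}]\label{th:spread}
There is $c_a^*(n)>0$ such that pulsating fronts exist if and only if $c\ge c_a^*(n)$. For any $\gamma>0$, a solution with a front-like datum tends, as $t\to\infty$, to $1$ uniformly in $\{x\cdot n\le(c_a^*(n)-\gamma)t\}$ and to $0$ uniformly in $\{x\cdot n\ge(c_a^*(n)+\gamma)t\}$.
\end{theo}

We write $H_a(p):=|p|\,c_a^*(p/|p|)$. By parabolic scaling,
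\begin{equation}\label{scaling}
\text{the medium }\mu^2a(\mu\,\cdot)\text{ has speed function }\mu c_a^*,\qquad\mu>0.
\end{equation}
For a bounded periodic function $V$, let $\lambda(V)$ be the maximum of $\int(V\varphi^2-|\nabla\varphi|^2)/\int\varphi^2$ over nonzero periodic $\varphi\in H^1_{loc}$, the integrals being taken over a period cell.

\begin{theo}[Two comparisons, \cite{BH,BHN}]\label{th:two}
\begin{enumerate}[$(i)$]
\item Let $f_\theta(u):=\chi(u/\theta)f(u)$, where $\chi$ is smooth and nondecreasing, vanishes exactly on $(-\infty,1]$ and equals $1$ on $[2,\infty)$. For small $\theta>0$, the equation with the ignition reaction $af_\theta$ has a pulsating front in the direction $n$, whose speed tends to $c_a^*(n)$ as $\theta\to0$.
\item Assume $\alpha>0$, and let $k(p)$ be the periodic principal eigenvalue of $\Delta-2p\cdot\nabla+|p|^2+\alpha a$, so that $k(0)=\lambda(\alpha a)$. Then $k$ is convex and $c_a^*(n)\ge\inf_{\mu>0}k(\mu n)/\mu$.
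\end{enumerate}
\end{theo}

\subsection{The limit interface}

Let $\Omega_0$ be a smooth, bounded and convex open set. For a positive continuous function $c$ on $\Sp$, put
\[
\Omega_t[c]:=\bigcap_{n\in\Sp}\Big\{x:\ x\cdot n<\sup_{y\in\Omega_0}y\cdot n+t\,c(n)\Big\},\qquad
W[c]:=\bigcap_{n\in\Sp}\{x:\ x\cdot n<c(n)\}.
\]
Assume that $g$ is $C^2$ on $\overline{\Omega_0}$, takes values in $(0,1)$ in $\Omega_0$, and vanishes elsewhere. By \cite{AG}, for $t>0$ the function $u^\ep(t,\cdot)$ tends to $1$ in $\Omega_t[c_a^*]$ and to $0$ outside its closure. The set $W[c_a^*]$ is the asymptotic shape of the invasions issued from compactly supported data \cite{Wei,Ros}.

\section{Main results}

\begin{theo}[Rigidity or universality]\label{main}
Let $f$ satisfy Assumption \ref{hyp}.
\begin{enumerate}[$(i)$]
\item If $\beta=\alpha$, then in any dimension and for every medium $a$,
\[
\sqrt{\lambda(\alpha a)}\le c_a^*(n)\le2\sqrt{\lambda(\alpha a)}\qquad\text{for all }n\in\Sp.
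\]
For $N\ge2$, the supremum of $\max c_a^*/\min c_a^*$ over all media is exactly $2$.
\item If $\beta>\alpha$ and $N\ge3$, then for every continuous $c:\Sp\to(0,\infty)$ and every $\gamma\in(0,1)$ there is a medium $a$ such that
\begin{equation}\label{approx}
(1-\gamma)c(n)\le c_a^*(n)\le(1+\gamma)c(n)\qquad\text{for all }n\in\Sp.
\end{equation}
\end{enumerate}
\end{theo}

\begin{theo}[Universality in the plane]\label{plane}
Let $N=2$. For every continuous $c:\mathbb S^1\to(0,\infty)$ and every $\gamma\in(0,1)$ there is $r_0$ with the following property. If $r\ge r_0$, and if $f(u)=u^r(1-u)$ or $f(u)=e^{-r/u}(1-u)$, then \eqref{approx} holds for some medium $a$.
\end{theo}

The definitions of $\Omega_t[c]$ and $W[c]$ give at once the following consequence.

\begin{cor}[Interfaces and invasion shapes]
In the setting of Theorem \ref{main} $(ii)$ or of Theorem \ref{plane}, the region invaded in the sharp interface limit satisfies
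\[
\Omega_{(1-\gamma)t}[c]\subset\Omega_t[c_a^*]\subset\Omega_{(1+\gamma)t}[c]\qquad\text{for all $t>0$ and all }\Omega_0.
\]
If $c$ is the support function of a bounded convex open set $W\ni0$, then $(1-\gamma)W\subset W[c_a^*]\subset(1+\gamma)W$.
\end{cor}

No symmetry is required of $c$. If $c$ has a tall and narrow peak, then the flat front in that direction is faster than any localized invasion by as large a factor as we wish. The period of $a$ depends on $c$ and $\gamma$; by \eqref{scaling}, it can be fixed if $c$ is only prescribed up to a constant factor. We do not claim exact realization, and we do not know whether a single $f$ can be universal in the plane.

\medskip

The rigid case is treated in Section \ref{s:rigid} by a weighted energy estimate. The universal case takes three steps. In Section \ref{s:switch} we use $\beta>\alpha$ to build a \emph{switch}. This is a compactly supported coefficient which responds weakly while the surrounding density is below a tiny and sharp threshold, and emits a flux of order one above it. In Section \ref{s:medium} we show that clouds of switches reproduce any periodic network of point sources with threshold firing. In Section \ref{s:network} we design a network with prescribed speeds. The wires of this network would have to cross in the plane, so Section \ref{s:plane} relies on a different circuit, drawn on an arrangement of lines.

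Several ingredients are borrowed. Our clouds have the critical size of Cioranescu and Murat \cite{CM}. Our networks are akin to fire-diffuse-fire models \cite{DKP} and to threshold growth \cite{GG}. The min-max representation of a Hamiltonian comes from differential games \cite{ES}, and the use of disjoint fast channels in dimension three goes back to Hedlund \cite{Hed}.

Throughout, $B_r$ is the open ball of radius $r$ centered at $0$, and $C$ is a positive constant which may change from line to line.

\section{Control of the speeds when $\beta=\alpha$}\label{s:rigid}

The following lemma holds for every $f$ satisfying Assumption \ref{hyp}.

\begin{lem}[Energy estimate]\label{energy}
Let $u$ be a pulsating front for the reaction $af_\theta$, with speed $c$ and direction $n$. Let $0<\sigma<c^2$, and let $\psi$ be a Lipschitz function such that $\psi(x)-\frac\sigma c\,x\cdot n$ is periodic and $|\nabla\psi|^2\le\sigma$. Then
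\[
\sigma\le\lambda(\beta a+|\nabla\psi|^2).
\]
\end{lem}

\begin{proof}
Where $x\cdot n-ct$ is large, $u$ solves the heat equation, as does $e^{c(ct-x\cdot n)}$. By the maximum principle and interior estimates, $u$ and the derivatives used below are bounded by $C\min(1,e^{c(ct-x\cdot n)})$. Since $0<\sigma<c^2$, all the following integrals converge and there are no boundary terms at $t=\pm\infty$.

The weight $\omega:=e^{2\psi(x)-2\sigma t}$ has the same space-time periodicity as $u$. We multiply the equation by $\omega\,\partial_tu$ and integrate over $\R\times(0,L)^N$. Using $\partial_t\omega=-2\sigma\omega$, we get
\begin{equation}\label{id}
\iint\omega\big((\partial_tu)^2+\sigma|\nabla u|^2+2\,\partial_tu\,\nabla\psi\cdot\nabla u\big)
=2\sigma\iint\omega\,a\int_0^uf_\theta\ \le\ \sigma\beta\iint\omega\,au^2.
\end{equation}
Let $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $L^2(\R,dt)$. Put $w:=\sqrt\omega\,u$, $m(x):=\|w(\cdot,x)\|$ and $Z:=\nabla w-w\nabla m/m$. The function $m$ is positive and periodic, and $\langle w,Z\rangle=0$, $\langle w,\partial_tw\rangle=0$. Moreover
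\[
\sqrt\omega\,\partial_tu=\partial_tw+\sigma w,\qquad\sqrt\omega\,\nabla u=Z+w\Big(\frac{\nabla m}m-\nabla\psi\Big).
\]
Hence the time integral on the left of \eqref{id} equals
\[
\Big[\|\partial_tw\|^2+2\langle\partial_tw,Z\cdot\nabla\psi\rangle+\sigma\|Z\|^2\Big]+\sigma\big(\sigma m^2+|\nabla m|^2-|\nabla\psi|^2m^2\big).
\]
The bracket is nonnegative because $|\nabla\psi|^2\le\sigma$. Thus $\sigma\int m^2\le\int\big((\beta a+|\nabla\psi|^2)m^2-|\nabla m|^2\big)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} $(i)$]
The choice $\sigma=c^2/2$, $\psi=\frac c2x\cdot n$ gives $c^2/4\le\lambda(\beta a)$. Letting $\theta\to0$, we obtain $c_a^*\le2\sqrt{\lambda(\beta a)}$, which is the upper bound.

Next, $\alpha=\beta>0$. The convex function $k$ is even, since the operators associated with $p$ and $-p$ are adjoint. Thus $k(p)\ge k(0)$. Also $k(p)\ge|p|^2$, because $a\ge0$. Therefore $k(\mu n)/\mu\ge\max(k(0)/\mu,\mu)\ge\sqrt{k(0)}$, which is the lower bound.

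For the optimality we use distant parallel strips, as studied in \cite{LLM} in the KPP case. Let $a_0\ge0$ be a nonzero smooth function supported in $[-1,1]$, and let $a(x):=L^{-1}+\sum_{j\in\Z}a_0(x_1-jL)$. A fixed test function shows that $\lambda_L:=\lambda(\alpha a)$ stays bounded away from $0$ as $L\to\infty$. Since $k(\mu e_2)=\lambda_L+\mu^2$, we have $c_a^*(e_2)=2\sqrt{\lambda_L}$.

Fix $\gamma>0$, and suppose that an ignition front in the direction $e_1$ has speed $c\ge(1+\gamma)\sqrt{\lambda_L}$. Take $\sigma:=c^2/(1+\gamma)$. Let $\psi=\psi(x_1)$ have slope $0$ within distance $\sqrt L$ of $L\Z$, and slope $\mu:=\frac\sigma c(1-2/\sqrt L)^{-1}$ elsewhere. For large $L$, both $\lambda_L$ and $\mu^2$ are at most $\sigma/(1+\gamma/2)$. Choose periodic functions with $\chi_1^2+\chi_2^2=1$ and $|\nabla\chi_i|^2\le C/L$, such that $\chi_1=0$ where $\psi'\ne0$ and $\chi_2=0$ where $a\neq L^{-1}$. Since $\sum_i|\nabla(\chi_i\varphi)|^2=|\nabla\varphi|^2+\varphi^2\sum_i|\nabla\chi_i|^2$, we find
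\[
\lambda(\alpha a+|\nabla\psi|^2)\le\max(\lambda_L,\mu^2)+C/L<\sigma
\]
for large $L$. This contradicts Lemma \ref{energy}. Hence $c_a^*(e_1)\le(1+\gamma)\sqrt{\lambda_L}$ for large $L$.
\end{proof}

\section{Construction of a switch}\label{s:switch}

In Sections \ref{s:switch}--\ref{s:network} we assume $N\ge3$ and $\beta>\alpha$. We denote by $G(x)=G(|x|)=c_N|x|^{2-N}$ the fundamental solution of $-\Delta$.

\begin{prop}[Switch]\label{switch}
Let $\eta\in(0,1)$. There are $\ell\in(0,1)$ and $C_0>0$ such that, for arbitrarily small values of $\theta>0$, one can find a nonnegative $b\in C_c^\infty(B_1)$ with the following properties.
\begin{enumerate}[$(i)$]
\item For each $R>1$ there is $\ep>0$ such that the following holds for all $s>0$ and $t_1>0$. If $\partial_tu\le\Delta u+(b+\ep)f(u)$ in $(0,t_1]\times B_R$ and $u\le s$ on the parabolic boundary, then
\[
u\le C_0s+(1+\eta)\ell\,\mathbf 1_{\{s>\theta\}}\qquad\text{on }[0,t_1]\times\partial B_1.
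\]
\item There are $R_*>1$ and $t_*>0$ such that, if $\partial_tu\ge\Delta u+bf(u)$ and $u\ge(1+\eta)\theta$ in $[0,\infty)\times\overline{B_{R_*}}$, then $u\ge\ell$ in $[t_*,\infty)\times\overline{B_1}$.
\end{enumerate}
\end{prop}

It is essential that $\ell$ and $C_0$ do not depend on $\theta$. The coefficient $b$ will be supported in a thin cone. A weak signal is amplified towards the tip of the cone, and the combustion started there travels back to the unit scale.

\subsection{A cone which is linearly stable but can burn}

Fix $\alpha<\alpha_1<\alpha_2<\alpha_3<\beta$ and put $\nu:=(N-2)/2$. Choose $u_1,s_0,\iota\in(0,1)$ such that
\[
f(u)\le\alpha_1u\ \text{ on }[0,u_1],\qquad2F(u)\ge\alpha_3u^2\ \text{ on }[\iota s_0,s_0].
\]

\begin{lem}[The cone]\label{cone}
There are smooth functions $b_0\ge0$ and $\Psi>0$ on $\R^N\setminus\{0\}$, homogeneous of degrees $-2$ and $-\nu$, such that $-\Delta\Psi=\alpha_2b_0\Psi$ and the following holds. In some annulus $\mathcal A=\{r_0<|x|<1\}$, the equation $-\Delta\uv=b_0f(\uv)$ has a solution $0<\uv<1$ which vanishes on $\partial\mathcal A$.
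\end{lem}

\begin{proof}
Let $\mathcal G$ be a Green function of $-\Delta_{\Sp}+\nu^2$. It is positive and integrable, and it tends to $+\infty$ at its pole because $N-1\ge2$. Let $\Theta$ be smooth and concave, with $\Theta(t)=t$ for $t\le\iota$ and $\Theta(t)=1$ for $t\ge2$. For $\ep>0$, the function $\varphi:=\Theta(\ep\mathcal G)$ is smooth, $0<\varphi\le1$, and
\[
(-\Delta_{\Sp}+\nu^2)\varphi=-\ep^2\Theta''(\ep\mathcal G)|\nabla\mathcal G|^2+\nu^2\big(\Theta(\ep\mathcal G)-\ep\mathcal G\,\Theta'(\ep\mathcal G)\big)=:\alpha_2B\varphi.
\]
Here $B$ is smooth, $B\ge0$, and $B=0$ where $\varphi<\iota$. In polar coordinates, $b_0:=r^{-2}B$ and $\Psi:=r^{-\nu}\varphi$ satisfy $-\Delta\Psi=\alpha_2b_0\Psi$. Moreover
\[
D:=\int_{\Sp}\big(|\nabla\varphi|^2+\nu^2\varphi^2\big)=\alpha_2\int_{\Sp}B\varphi^2\ge\iota\alpha_2\int_{\Sp}B\varphi=\iota\nu^2\int_{\Sp}\varphi.
\]
Since $\varphi\le\ep\mathcal G$, dominated convergence gives $\ep^{-1}\int\varphi\to\int\mathcal G$ and $\ep^{-1}\int\varphi^2\to0$. Thus $\int\varphi^2=o(D)$ as $\ep\to0$.

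Fix $\chi\in C_c^\infty((0,1);[0,1])$, equal to $1$ on $I=[\frac14,\frac12]$, with $\alpha_2\int\chi^2r^{N-3}dr<\alpha_3\int_Ir^{N-3}dr$. For $\zeta:=s_0\chi(r)\varphi$ and small $\ep$,
\[
\int_{\R^N}\big(|\nabla\zeta|^2-2b_0F(\zeta)\big)\le s_0^2D\Big(o(1)+\int\chi^2r^{N-3}dr-\frac{\alpha_3}{\alpha_2}\int_Ir^{N-3}dr\Big)<0.
\]
Let $\mathcal A$ contain the support of $\zeta$. As $F$ is bounded, this energy has a minimizer $\uv$ in $H_0^1(\mathcal A)$. It is a nonzero solution, and $0<\uv<1$ by the maximum principle.
\end{proof}

\subsection{Response of the truncated cone}

We extend $\uv$ by zero. Fix $1<\kappa_1<\alpha_2/\alpha_1$, and a smooth nonincreasing function $\chi_0$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For $\kappa\in[1,\kappa_1]$ and small $\rho\in(0,r_0/2)$, consider
\begin{equation}\label{stat}
-\Delta v=b\,f(v)\ \text{ in }\R^N,\qquad b=b_{\kappa,\rho}:=\kappa\,b_0\,\chi_0(|x|)\big(1-\chi_0(|x|/\rho)\big).
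\end{equation}
The constants $s>0$ and the function $\uv$ are subsolutions. The solutions of the parabolic equation issued from them increase to solutions of \eqref{stat}, which we denote by $v_s$ and $V=V_{\kappa,\rho}$. Each lies below any supersolution which is above its initial datum. Comparison with $\min(1,s+(2/|x|)^{N-2})$ shows that, at infinity, $v_s\to s$ and $V\to0$. For $s\ge1$ we simply have $v_s\equiv s$.

The constants in the next two lemmas do not depend on $\kappa$ or $\rho$.

\begin{lem}[Amplification]\label{ampli}
For each $s\in(0,1)$ there is $R_s$ with the following property. If $0<v\le1$ solves \eqref{stat}, and $v\ge s$ on $\partial B_r$ for some $r\in[R_s\rho,1]$, then $v\ge\uv$.
\end{lem}

\begin{proof}
As $v$ is superharmonic, $m(t):=\min_{\partial B_t}v=\min_{\overline{B_t}}v$. For $8\rho\le t\le1$, the function $w:=v(t\,\cdot)-m(t)$ is nonnegative in $\{\frac14<|x|<1\}$, where it satisfies $-\Delta w+Kb_0w\ge b_0f(m(t))$. Hence $w\ge f(m(t))\,\xi$, where $\xi>0$ solves $-\Delta\xi+Kb_0\xi=b_0$ in this annulus with zero boundary values. It follows that
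\[
m(t/2)\ge m(t)+f(m(t))\min_{\partial B_{1/2}}\xi.
\]
So there is an integer $j$, depending only on $s$, such that $m(2^{-j}r)>\max\uv$ provided $2^{-j}r\ge8\rho$. Take $R_s:=2^{j+3}/r_0$. For $t\in[2^{-j}r,1]$, the function $\uv(\cdot/t)$ is a subsolution of \eqref{stat} in $t\mathcal A$ which vanishes on the boundary. It is strictly below $v$ when $t=2^{-j}r$. By the strong maximum principle, it cannot touch $v$ as $t$ increases to $1$.
\end{proof}

Let $\overline\Psi:=1+A\Psi$, with $A$ so large that $\alpha_2A\Psi\ge\kappa_1\alpha_1\overline\Psi$ in $B_2$. Then $-\Delta\overline\Psi\ge\alpha_1b\overline\Psi$ away from the origin, and $\overline\Psi$ is comparable to $|x|^{-\nu}$ in $B_2$.

\begin{lem}[Linear response before ignition]\label{linear}
There are $c_1,C>0$ such that the following holds for small $\rho$ and $0<s<u_1$. If $s\le c_1\rho^\nu$, or if the inequality $v_s\ge\uv$ fails somewhere, then $v_s\le Cs\overline\Psi$.
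\end{lem}

\begin{proof}
If $s\le c_1\rho^\nu$ with $c_1$ small, then $s\overline\Psi\le u_1$ on the support of $b$. Thus $s\overline\Psi$ is a supersolution, and $v_s\le s\overline\Psi$.

Now let $s>c_1\rho^\nu$, and assume that $v_s\ge\uv$ fails. Since $0\le bf(v_s)/v_s\le C|x|^{-2}$, the Harnack inequality holds on dyadic annuli with a uniform constant $C_H$. If we had $v_s(x_0)>u_1$ with $R_0\rho\le|x_0|\le2$, then $v_s\ge u_1/C_H$ on $\partial B_{|x_0|/2}$. Lemma \ref{ampli} excludes this when $R_0:=2R_{u_1/C_H}$. As $v_s$ is harmonic outside $B_2$ and tends to $s$, we conclude that $v_s\le u_1$ in $\{|x|\ge R_0\rho\}$.

In this set, the quotient $w:=v_s/\overline\Psi$ therefore satisfies $\mathrm{div}(\overline\Psi^2\nabla w)\ge0$. It tends to $s$ at infinity, and $w\le C\rho^\nu\le Cs/c_1$ for $|x|\le R_0\rho$. The maximum principle ends the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{switch}]
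We first select the output $\ell$. We have $V=G*(bf(V))$. With $Q(\kappa,\rho):=\int bf(V)=\lim_{|x|\to\infty}V/G$, this gives
\[
V(x)\ge Q\,G(|x|+2)\ \text{ in }\R^N,\qquad V(x)\le Q\,G(|x|-2)\ \text{ for }|x|>2.
\]
The number $Q$ is positive and bounded. Like $V$, it is nondecreasing in $\kappa$ and nonincreasing in $\rho$. The monotone function $Q(\kappa):=Q(\kappa,0^+)$ has continuity points, so we can fix $\kappa<\kappa'$ with $Q(\kappa')\le(1+\eta/3)Q(\kappa)$. We also fix $R_1>2$ with $G(R_1-2)\le(1+\eta/3)G(R_1+3)$, and set $\ell:=Q(\kappa)G(R_1+3)$. For small $\rho$,
\begin{equation}\label{ell}
V_{\kappa',\rho}\ge V_{\kappa,\rho}>\ell\ \text{ in }\overline{B_{R_1}},\qquad V_{\kappa',\rho}\le(1+\eta)\ell\ \text{ on }\partial B_{R_1}.
\end{equation}
We take $b=b_{\kappa,\rho}$ and prove the proposition with $B_{R_1}$ in place of $B_1$. A dilation then gives the statement.

By Assumption \ref{hyp}, there is $s_1\in(0,1)$ such that $\kappa f(v+s)\le\kappa'f(v)$ for $v\in[\ell,1]$ and $0\le s\le s_1$. For such $s$, the function $V_{\kappa',\rho}+s$ is a supersolution of \eqref{stat}, whence $v_s\le V_{\kappa',\rho}+s$.

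Define $\theta_*:=\inf\{s>0:v_s\ge\uv\}$. It is positive by Lemma \ref{linear}, and it tends to $0$ with $\rho$ by Lemma \ref{ampli}. Considering in turn $s<\theta_*$, $\theta_*\le s\le s_1$ and $s>s_1$, we obtain
\begin{equation}\label{resp}
v_s\le Cs+(1+\eta)\ell\,\mathbf 1_{\{s\ge\theta_*\}}\quad\text{on }\partial B_{R_1},\qquad\text{for all }s>0,
\end{equation}
with $C$ independent of $\rho$. Since $v_s$ is harmonic in $B_\rho$, we also have $v_s\le C_\rho s$ in $\R^N$ for all $s>0$. We set $\theta:=\theta_*/(1+\eta/2)$.

To prove $(i)$, let $s':=(1+\eta/4)s$, $\mu:=(1+K\|b\|_\infty)^{1/2}$ and $w:=v_{s'}-\frac{\eta s}4e^{\mu(x_1-R)}$. In $B_R$ we have $w\ge s$ and
\[
-\Delta w-bf(w)\ge\frac{\eta s}4e^{-2\mu R}\ge\ep KC_\rho s'\ge\ep f(w),
\]
for some $\ep>0$ independent of $s$. Hence $u\le w\le v_{s'}$. As $s\le\theta$ implies $s'<\theta_*$, statement $(i)$ follows from \eqref{resp}.

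To prove $(ii)$, let $s:=(1+\eta)\theta>\theta_*$. Then $v_s\ge\uv$, so that $v_s\ge V_{\kappa,\rho}>\ell$ in $\overline{B_{R_1}}$. The parabolic solution issued from $s$ thus exceeds $\ell$ in $\overline{B_{R_1}}$ at some time $t_*$. For large $R_*$, the same is true of the solution in $B_{R_*}$ with initial and boundary values $s$. The latter is nondecreasing in time and lies below $u$.
\end{proof}

\section{From point sources to periodic media}\label{s:medium}

A unit source turned on at the origin at time $0$ creates the field
\[
\Phi(t,x)=\Phi(t,|x|):=\int_0^t(4\pi s)^{-N/2}e^{-|x|^2/4s}\,ds\quad(t>0),\qquad\Phi(t,x):=0\quad(t\le0).
\]
It is smooth for $x\neq0$, increases to $G$ as $t\to\infty$, and satisfies $\Phi(\mu^2t,\mu x)=\mu^{2-N}\Phi(t,x)$. For each $M\geq1$ there is $C$ such that
\begin{equation}\label{tail}
\Phi(t,x)\le Ce^{-|x|/C}\qquad\text{if }|x|\ge1/M\text{ and }t\le M(1+|x|).
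\end{equation}

\begin{defi}[Networks and schedules]
A \emph{network} is a locally finite $\Z^N$-periodic set $Y\subset\R^N$ with periodic \emph{charges} $q:Y\to(0,\infty)$. A \emph{schedule} with \emph{slowness} $p$ is a map $T:Y\to\R\cup\{+\infty\}$, not identically $+\infty$, such that $T(y+k)=T(y)+p\cdot k$ for $k\in\Z^N$. It is \emph{$M$-bounded} if $1/M\le|p|\le M$, and $|T(y)-p\cdot y|\le M$ whenever $T(y)$ is finite. At such a point, the \emph{signal} is
\[
S(y):=\sum_{y'\ne y}q(y')\,\Phi\big(T(y)-T(y'),y-y'\big).
\]
The schedule is \emph{$\eta$-early} if $T$ is finite and $S\le1-\eta$ everywhere. It is \emph{$\eta$-late} if $S\ge1+\eta$ wherever $T$ is finite.
\end{defi}

One should think of sources which fire when the signal reaches $1$. Early and late schedules are the supersolutions and subsolutions of this dynamics.

\begin{prop}[Realization of a network]\label{real}
Let a network, $M\ge1$ and $\eta\in(0,1)$ be given. There is a $\Z^N$-periodic medium $a$ such that $H_a(p)\le1$ whenever $p$ is the slowness of an $M$-bounded $\eta$-early schedule, and $H_a(p)\ge1$ whenever $p$ is the slowness of an $M$-bounded $\eta$-late schedule.
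\end{prop}

The rest of this section is the proof. The parameters $d,\tau,\delta,\theta,J,\ep$ are chosen in this order, independently of the schedule.

\subsection{Clouds of switches}

We replace each $y\in Y$ by the cloud $Z_y:=y+\frac dJ\{1,\dots,J\}^N$. For $z\in Z_y$ we put $q(z):=J^{-N}q(y)$ and $T(z):=T(y)$. With $\rho:=d/(2J)$, the balls $B(z,\rho)$, $z\in Z_y$, are disjoint and contained in $\mathcal B_y:=B(y,2\sqrt Nd)$.

By \eqref{tail} and the continuity of $\Phi$, we can fix $d,\tau>0$ small and $R_1$ large so that the balls $\mathcal B_y$ have disjoint closures and, for all $J$ and all $x\in\mathcal B_y$ with $T(y)$ finite,
\begin{align}
\sum_{y'\ne y}\ \sum_{z\in Z_{y'}}q(z)\Phi\big(T(y)+\tau-T(z),x-z\big)&\le1-\tfrac{3\eta}4&&\text{if $T$ is early},\label{early}\\
\sum_{0<|y'-y|\le R_1}\ \sum_{z\in Z_{y'}}q(z)\Phi\big(T(y)-\tau-T(z),x-z\big)&\ge1+\tfrac\eta2&&\text{if $T$ is late}.\label{late}
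\end{align}
Both inequalities persist when $\tau$ is decreased.

If $\mathcal K\ge0$ is radial and nonincreasing, then for all $x$ and $J$,
\begin{equation}\label{riemann}
\sum_{z\in Z_y,\ |x-z|\ge\rho}q(z)\,\mathcal K(x-z)\le Cd^{-N}\int_{\R^N}\mathcal K.
\end{equation}
Indeed $\mathcal K(x-z)\le\mathcal K((x-x')/2)$ for $x'\in B(z,\rho)$, and we average over these balls. Since $\int\Phi(\tau,\cdot)=\tau$, we may decrease $\tau$ so that the right side of \eqref{riemann} is at most $\eta/4$ for $\mathcal K=\Phi(\tau,\cdot)$.

We now apply Proposition \ref{switch} with $\eta/8$ in place of $\eta$. It provides $\ell$, $C_0$ and, for a small $\theta$ to be chosen, a coefficient $b$. Define the radii $r_z$ and the medium by
\[
\theta\,q(z)\,G(r_z)=\ell,\qquad a(x):=\ep+\sum_zr_z^{-2}\,b\Big(\frac{x-z}{r_z}\Big).
\]
For fixed $\theta$ we have $r_z=O(J^{-N/(N-2)})=o(\rho)$ as $J\to\infty$. So, for large $J$, each ball $B(z,\rho)$ contains exactly one switch. The ratios $\rho/r_z$ take finitely many values. We take $\ep$ so small that, after rescaling, Proposition \ref{switch} $(i)$ applies in all these balls.

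\subsection{Control from above}\label{ss:above}

Let $T$ be early. Put $\sigma:=1/(4M^2)$, and let $\widetilde G$ be the fundamental solution of $-\Delta+\sigma/2$. Define
\[
A(t,x):=\sum_zq(z)\Phi(t-T(z),x-z),\qquad E(t,x):=\sum_zq(z)e^{\sigma(t-T(z))}\widetilde G(x-z).
\]
The second series converges because $\sigma|p|\le\sigma M<\sqrt{\sigma/2}$. Since $\widetilde G$ is the Laplace transform of the heat kernel, we have $A\le E$. Away from the points $z$, the function $A$ solves the heat equation and $(\partial_t-\Delta)E=\frac\sigma2E$. Also $E\ge C^{-1}e^{\sigma(t-p\cdot x)}$.

By \eqref{early} and \eqref{riemann}, on each sphere $\partial B(z,\rho)$ we have
\[
A\le1-\tfrac\eta2\ \text{ for }t\le T(z)+\tau,\qquad E\le C_1e^{\sigma(t-T(z))}\ \text{ for all }t,
\]
with $C_1$ independent of $\theta$ and $J$. Fix $\delta\in(0,1)$ with $\delta C_1e^{\sigma\tau}\le\eta/4$, and let
\[
U:=\theta\big((1+\tfrac\eta4)A+\delta E\big)\le3\theta E.
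\]
This function is nondecreasing in time. On $\partial B(z,\rho)$ it satisfies
\begin{equation}\label{outer}
U\le\theta\ \text{ for }t\le T(z)+\tau,\qquad U\le3\theta C_1e^{\sigma(t-T(z))}\ \text{ for all }t.
\end{equation}
We require $3\theta C_0C_1<\delta\ell/2$. The quotients $\Phi(\tau,r)/G(r)$ and $\widetilde G(r)/G(r)$ tend to $1$ as $r\to0$. Keeping only the term of index $z$, we get for large $J$
\begin{equation}\label{inner}
U\ge(1+\tfrac\eta8)\ell\,\mathbf 1_{\{t\ge T(z)+\tau\}}+\tfrac{\delta\ell}2e^{\sigma(t-T(z))}\qquad\text{on }\partial B(z,r_z).
\end{equation}
We finally require $3\ep K<\delta\sigma/2$.

Choose $R$ such that $U>1$ for $t\ge0$ at all points within distance $2\rho$ of $\{p\cdot x\le-R\}$. Let $u$ solve \eqref{eq} with a continuous datum $0\le u_0\le1/2$, compactly supported in this half-space. We claim that $u<U$ in $[0,\infty)\times\mathcal D$, where $\mathcal D:=\R^N\setminus\bigcup_zB(z,r_z)$.

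Suppose not. As $u$ has Gaussian decay on bounded time intervals, there is a first contact point $(t_1,x_1)$, with $t_1>0$. If $x_1$ is interior to $\mathcal D$, then at this point
\[
0\ge(\partial_t-\Delta)(U-u)=\tfrac{\theta\delta\sigma}2E-\ep f(U)\ge\theta E\big(\tfrac{\delta\sigma}2-3\ep K\big)>0,
\]
which is absurd. So $x_1\in\partial B(z,r_z)$ for some $z$. Since $U(t_1,x_1)\le1$, the datum $u_0$ vanishes in $B(z,\rho)$. We apply Proposition \ref{switch} $(i)$ in this ball, with $s:=\max_{\partial B(z,\rho)}U(t_1,\cdot)$. By \eqref{outer} and \eqref{inner},
\[
u(t_1,x_1)\le3\theta C_0C_1e^{\sigma(t_1-T(z))}+(1+\tfrac\eta8)\ell\,\mathbf 1_{\{t_1>T(z)+\tau\}}<U(t_1,x_1).
\]
This contradiction proves the claim.

By approximation, $u\le U$ in $\mathcal D$ also holds for a front-like datum in the direction $p/|p|$ supported in $\{p\cdot x\le-R\}$. Then $u\le Ce^{\sigma(t-p\cdot z)}$ on every sphere $\partial B(z,\rho)$. Theorem \ref{th:spread} yields $c_a^*(p/|p|)\le1/|p|$, that is $H_a(p)\le1$.

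\subsection{Control from below}\label{ss:below}

Let $T$ be late, and let $u$ be a solution with a front-like datum in the direction $p/|p|$. We say that a point $y$ with $T(y)$ finite is \emph{lit} if $u\ge\ell$ in the cylinders $[T(y),\infty)\times\overline{B(z,r_z)}$, $z\in Z_y$. Its \emph{predecessors} are the points $y'$ with $|y'-y|\le R_1$ and $T(y')\le T(y)-\tau$.

Assume that all the predecessors of $y$ are lit, and let us show that $y$ is lit. Put
\[
w(t,x):=(1-\tfrac\eta8)\,\theta\sum q(z)\Phi(t-T(z),x-z),
\]
where $z$ runs over the clouds of the predecessors. Outside the corresponding cylinders, $w$ solves the heat equation, and it vanishes until the first of them starts. On the lateral boundary of the cylinder of index $z$, the term of index $z$ satisfies $\theta q(z)\Phi\le\ell$. We bound the other terms by \eqref{riemann}, with $\mathcal K$ equal to $G$ restricted to a large ball. This gives $w\le(1-\frac\eta8)(\ell+C_2\theta)$ there, with $C_2$ independent of $\theta$ and $J$. We require $C_2\theta\le\eta\ell/8$, so that $w\le\ell\le u$ on these boundaries.

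The maximum principle, applied successively between the finitely many starting times, gives $u\ge w$ outside the cylinders. By \eqref{late},
\[
u\ge(1-\tfrac\eta8)(1+\tfrac\eta2)\theta\ge(1+\tfrac\eta8)\theta\qquad\text{in }[T(y)-\tau,\infty)\times\mathcal B_y.
\]
For large $J$ we have $R_*r_z<\rho$ and $t_*r_z^2<\tau$. Proposition \ref{switch} $(ii)$ then shows that $y$ is lit.

The predecessors of $y$ satisfy $T(y')\ge T(y)-M_1$, where $M_1:=M(R_1+2)$. By Theorem \ref{th:spread}, after a shift of $u$ in time, all points with $-M_1\le T(y)\le0$ are lit. By induction over time intervals of length $\tau$, so are all points with $0\le T(y)<\infty$. Thus $u(t,x)\ge\ell$ along a sequence with $t\to\infty$ and $p\cdot x=t+O(1)$. Theorem \ref{th:spread} gives $H_a(p)\ge1$, and Proposition \ref{real} is proved.

\section{Networks with prescribed speeds}\label{s:network}

We now prove Theorem \ref{main} $(ii)$.

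\subsection{A min-max formula and the associated network}

For $\omega\in\Sp$, the ball of radius $R$ centered at $(c(\omega)-R)\omega$ has support function
\[
n\mapsto c(\omega)+(R-c(\omega))(1-\omega\cdot n).
\]
This function equals $c$ at $n=\omega$. For large $R$, it is everywhere above $c$ up to a small error, uniformly in $\omega$. By compactness, $c$ is uniformly close to the minimum of finitely many such functions. We approximate these balls by finite sets of rational points and clear the denominators. In view of \eqref{scaling}, it is therefore enough to treat a function of the form
\[
h(p)=\min_{1\le j\le m}h_j(p),\qquad h_j(p):=\max_{v\in\mathcal V_j}p\cdot v,
\]
where the sets $\mathcal V_j\subset\Z^N\setminus\{0\}$ are finite and $h>0$ on $\Sp$. Given $\gamma\in(0,1)$, we shall find $\delta>0$ and a medium such that
\begin{equation}\label{goal}
\frac{h}{(1+2\gamma)\delta^2}\le H_a\le\frac h{(1-\gamma)\delta^2}.
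\end{equation}
The idea is to make the firing times at the lattice points obey $T(k)\approx\delta^2+\max_j\min_{v\in\mathcal V_j}T(k-v)$.

Choose pairwise distinct unit vectors $\omega_j$ and $\omega_{j,v}$ ($1\le j\le m$, $v\in\mathcal V_j$), all orthogonal to $e_1$. For each $j$, take a finite connected graph with straight edges in $\{\mathrm{dist}(\cdot,\Z^N)\ge\frac14\}$, which meets the boundary of this set exactly at the points $\frac14\omega_j$ and $-v+\frac14\omega_{j,v}$, $v\in\mathcal V_j$. Since $N\ge3$, by general position we can make these graphs and all their integer translates pairwise disjoint.

Fix $\Lambda\ge3$ such that
\begin{equation}\label{Lambda}
\frac{m-1}{m-1/2}\,(1-1/\Lambda)^{2-N}<1.
\end{equation}
We then choose, in this order, small numbers $\delta<1/4$, $d<\delta/2$, $\ep$, and a large integer $J$. Let $d_j:=d\Lambda^{-j}$ and $g_j:=d_je_1$. We complete the $j$-th graph into a graph $\Gamma_j$ by adding the segments
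\[
[g_j,\tfrac14\omega_j]\qquad\text{and}\qquad-v+[\delta,\tfrac14]\,\omega_{j,v},\quad v\in\mathcal V_j.
\]
The sets $\Gamma_j+k$ remain pairwise disjoint, and they avoid $\Z^N$. Furthermore,
\begin{equation}\label{sep}
\mathrm{dist}\big(g_i,[g_j,\tfrac14\omega_j]\big)\ge(1-1/\Lambda)d_i\qquad\text{for }i\ne j.
\end{equation}
For $i<j$ this holds because $x_1\le d_j$ on the segment. For $i>j$ it holds because $|x|\ge d_j/\sqrt2\ge2d_i$ on the segment.

The network consists of the following points and their integer translates:
\begin{itemize}
\item the \emph{hub} $0$, with charge $1/\Phi(\delta^2,\delta)$;
\item the \emph{gate points} $g_j$, with charges $1/\big((m-\frac12)G(d_j)\big)$;
\item the \emph{wire points}, namely the other vertices of the graphs $\Gamma_j$, with charge $\ep$, and the points which divide each edge into $J$ equal parts, with charge $\ep/J$.
\end{itemize}

\subsection{Early schedules}

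Let $h(p)=(1-\gamma)\delta^2$. Put $T(k):=p\cdot k$ at the hubs, and $T:=p\cdot k+h(p)-h_j(p)$ at all the network points of $\Gamma_j+k$. Note that $|T(y)-p\cdot y|\le C\delta^2$, with $C$ independent of $\delta,d,\ep,J$.

We estimate $S(y)$ for $y=0$ and for $y\in\Gamma_j$. The hubs and gate points have charges $O(\delta^{N-2})$. By \eqref{tail}, those attached to lattice points $k$ with $|y-k|\ge1/4$ contribute $O(\delta^{N-2})$ in total. Points on the same graph as $y$ contribute nothing, since they fire at the same time as $y$. The other wire points stay at a distance from $y$ which is bounded below independently of $\ep$ and $J$, and their total charge per period is $O(\ep)$. So they contribute $O(\ep)$ once $\delta$ and $d$ are fixed. Further terms appear only in three cases.
\begin{itemize}
\item Let $y=0$. Since $h_j(p)=h(p)$ for some $j$, at most $m-1$ of the points $g_i$ fire before time $0$. They contribute at most $(m-1)/(m-\frac12)<1$.
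\item Let $y\in[g_j,\frac14\omega_j]$. Then $T(y)\le0$, so the hub $0$ contributes nothing. By \eqref{sep}, the points $g_i$ contribute at most the left side of \eqref{Lambda}.
\item Let $y\in-v+[\delta,\frac14]\omega_{j,v}$. Then $T(y)-T(-v)=h(p)-h_j(p)+p\cdot v\le(1-\gamma)\delta^2$. Hence the hub $-v$ contributes at most $\Phi(1-\gamma,1)/\Phi(1,1)<1$. The points $g_i-v$ contribute $O((d/\delta)^{N-2})$.
\end{itemize}
For $\delta$, $d$ and $\ep$ small in turn, the schedule is thus $\eta$-early, with $\eta>0$ independent of $p$ and $J$.

\subsection{Late schedules}

Let $h(p)=(1+2\gamma)\delta^2$, and put again $T(k):=p\cdot k$ at the hubs. For each $j$, choose $v\in\mathcal V_j$ with $p\cdot v=h_j(p)$, and a simple path in $\Gamma_j$ from $-v+\delta\omega_{j,v}$ to $g_j$. We set $T=+\infty$ on the rest of $\Gamma_j$.

The first point of the path fires at time $-\gamma\delta^2$. This is at least $(1+\gamma)\delta^2$ after the hub $-v$, so its signal is at least $\Phi(1+\gamma,1)/\Phi(1,1)>1$.

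Next consider an edge of the path, of length $l$, whose initial vertex fires at time $t_0$. We let the point at distance $il/J$ from this vertex fire at time $t_0+\ep+i\ep/J$, for $1\le i\le J$. For $0<s\le1$ we have $\Phi(s\ep,sl)=s^{2-N}\Phi(\ep/s,l)\ge s^{-1}\Phi(\ep,l)$. Hence the signal at the $i$-th point is at least
\[
\ep\,\Phi\Big(\ep,\frac{il}J\Big)+\frac\ep J\sum_{k=1}^{i-1}\Phi\Big(\frac{k\ep}J,\frac{kl}J\Big)\ \ge\ \ep\,\Phi(\ep,l)\Big(\frac Ji+\ln i\Big)\ \ge\ \ep\,\Phi(\ep,l)\ln J,
\]
which exceeds $2$ for large $J$.

Each edge takes time $2\ep$. For small $\ep$, all the points $g_j$ therefore fire before time $-\gamma\delta^2/2$, and
\[
S(0)\ge\frac1{m-1/2}\sum_{j=1}^m\frac{\Phi(\gamma\delta^2/2,d_j)}{G(d_j)}.
\]
The right side tends to $m/(m-\frac12)>1$ as $d\to0$. Extending $T$ by $T(y+k)=T(y)+p\cdot k$, we obtain an $\eta$-late schedule, with $\eta>0$ independent of $p$.

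\begin{proof}[End of the proof of Theorem \ref{main} $(ii)$]
Once the parameters are fixed, all the above schedules are $M$-bounded for a common $M$. Proposition \ref{real} gives a medium such that $H_a\le1$ on $\{h=(1-\gamma)\delta^2\}$ and $H_a\ge1$ on $\{h=(1+2\gamma)\delta^2\}$. By homogeneity, this is \eqref{goal}.
\end{proof}

\section{The planar case}\label{s:plane}

In this section we prove Theorem \ref{plane}.

\subsection{A circuit without crossings}

Take vectors $p_1,\dots,p_m\in\Z^2$ with distinct directions, in cyclic order (indices are taken modulo $m$), such that consecutive angles are less than $\pi/2$ and the set of directions is symmetric about the origin. Let $h$ be the positively $1$-homogeneous function equal to $1$ on the segments $[p_j,p_{j+1}]$. Multiples of such functions approximate $c$ uniformly on $\mathbb S^1$. By \eqref{scaling}, it suffices to find, for a given $\gamma\in(0,1)$ and all large $r$, a medium and $L>0$ such that
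\begin{equation}\label{goal2}
\frac{Lh}{1+2\gamma}\le H_a\le\frac{Lh}{1-\gamma}.
\end{equation}

The lines $\{p_j\cdot x\in\xi_j+\Z\}$ are said to be of \emph{type} $j$. We choose the numbers $\xi_j$ generically, so that no two lines coincide and no three meet. The lines cut the plane periodically into convex polygons, which we call \emph{cells}. The \emph{upper} side of a line of type $j$ is the one where $p_j\cdot x$ is larger. Around each vertex there are thus a top cell, a bottom cell and two side cells. We introduce three kinds of \emph{gates}.
\begin{itemize}
\item At the midpoint of each edge, there is a gate of delay $0$. Its input is the upper cell and its output is the lower cell.
\item At each vertex whose two types are not consecutive, there is a gate of delay $0$. Its inputs are the two side cells and its output is the top cell.
\item At each vertex whose two types are consecutive, there is a gate of delay $1$. Its input is the bottom cell and its output is the top cell.
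\end{itemize}
For a function $T$ on the cells, the \emph{lag} of a gate is $T(\text{output})-\max T(\text{inputs})$.

\begin{lem}[Planar schedules]\label{circuit}
There are $M,\ep>0$ with the following property. Whenever $h(p)=1$, there are functions $T^\pm$ on the cells such that $|T^-(\mathcal C)-p\cdot x|\le M$ and $|T^+(\mathcal C)-(1+2\gamma)p\cdot x|\le M$ for $x\in\mathcal C$, and:
\begin{enumerate}[$(i)$]
\item for $T^-$, the gates of delay $0$ have lag at most $0$, and the gates of delay $1$ have lag in $[0,1]$;
\item for $T^+$, each cell is the output of a gate whose lag is at least $\ep+(1+\frac\gamma2)\times\text{delay}$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $p=sp_j+(1-s)p_{j+1}$ with $s\in[0,1]$. For $x$ interior to $\mathcal C$, set
\[
T^-(\mathcal C):=s\lfloor p_j\cdot x-\xi_j\rfloor+(1-s)\lfloor p_{j+1}\cdot x-\xi_{j+1}\rfloor.
\]
This function is constant on the parallelograms cut out by the lines of types $j$ and $j+1$, and it does not decrease when a line is crossed upwards. From a bottom cell to the corresponding top cell, it increases by at most $1$. At a vertex whose types are not consecutive, one of the two lines is not of type $j$ or $j+1$, so the top cell has the same value as one of the side cells. This proves $(i)$.

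Let $\bar p:=p_j+p_{j+1}$, and let $\Pi(\mathcal C)$ be the parallelogram containing $\mathcal C$. Put
\[
\pi(\mathcal C):=\min_{\mathcal C}p\cdot x,\qquad\bar\pi(\mathcal C):=\min_{\mathcal C}\bar p\cdot x-\min_{\Pi(\mathcal C)}\bar p\cdot x.
\]
The function $\bar\pi$ is bounded. By the symmetry of the directions, no edge is orthogonal to a vector of the open segment $(p_j,p_{j+1})$. Hence all the linear forms $x\mapsto q\cdot x$, $q\in[p_j,p_{j+1}]$, attain their minimum over $\mathcal C$ at a common vertex. Let $i,k$ be the types at this vertex, and let $\epsilon_ip_i$, $\epsilon_kp_k$, with $\epsilon_i,\epsilon_k\in\{\pm1\}$, be the inward normals of $\mathcal C$. The closed cone which they generate contains $p_j$ and $p_{j+1}$, and contains no line. Therefore
\begin{equation}\label{pointed}
\text{neither $\epsilon_ip_i$ nor $\epsilon_kp_k$ is a negative multiple of $p_j$ or of $p_{j+1}$.}
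\end{equation}
Let $\mathcal C'$ be the neighbor of $\mathcal C$ across the line of type $i$ at this vertex. It has an edge on the line of type $k$ which leaves the vertex in the direction opposite to that of the edge of $\mathcal C$. Since edge lengths are bounded below,
\begin{equation}\label{descent}
\min_{\mathcal C'}q\cdot x\le\min_{\mathcal C}q\cdot x-C^{-1}|\det(q,p_k)|\qquad\text{for }q=p\text{ and }q=\bar p.
\end{equation}
We now select a gate with output $\mathcal C$. In each case below, neither $T^-$ nor $\pi$ is larger at an input than at $\mathcal C$, and $c_0>0$ denotes a constant independent of $p$ and $\mathcal C$.
\begin{itemize}
\item One of the signs is negative, say $\epsilon_i=-1$. We select the edge gate with input $\mathcal C'$. By \eqref{pointed}, $i\notin\{j,j+1\}$. So $\Pi(\mathcal C')=\Pi(\mathcal C)$, and \eqref{descent} gives $\bar\pi(\mathcal C')\le\bar\pi(\mathcal C)-c_0$.
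\item Both signs are positive, and $i,k$ are consecutive. Then $\{i,k\}=\{j,j+1\}$. We select the gate of delay $1$ at the vertex, whose lag for $T^-$ is exactly $1$.
\item Both signs are positive, and $i,k$ are not consecutive. We select the gate at the vertex, and by symmetry it suffices to examine its input $\mathcal C'$. If $i\notin\{j,j+1\}$, then $\bar\pi(\mathcal C')\le\bar\pi(\mathcal C)-c_0$ as above. Otherwise $k\notin\{j,j+1\}$. By \eqref{pointed}, $p_k$ is then parallel to no vector of $[p_j,p_{j+1}]$, and \eqref{descent} gives $\pi(\mathcal C')\le\pi(\mathcal C)-c_0$.
\end{itemize}
Consequently, $T^+:=(1+\gamma)T^-+\gamma\pi+\gamma'\bar\pi$ satisfies $(ii)$ if $\gamma'>0$, and then $\ep$, are small enough.
\end{proof}

\subsection{The medium}

Choose periodically a center in each cell. We join each gate to centers by three polygonal arcs, running in the interiors of the cells and distinct near the gate. One arc lies in the output cell. The other two lie one in each input cell, or both in the input cell if there is only one. Let $\Gamma_{\mathcal C}$ be the union of the arcs lying in $\mathcal C$. These connected sets meet each other only at the gates.

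After a piecewise linear deformation near each gate, we may assume that in a small disc the three arcs form a letter T, whose stem is the output arc. We dilate the whole picture by a large factor $L$. Around each gate we now have a disc of radius proportional to $L$, which we call its \emph{zone}. In suitable orthonormal coordinates in the zone, the bar of the T is the $x_2$-axis and the stem is the positive $x_1$-axis. For a small $d>0$, we separate the arcs as follows.
\begin{itemize}
\item If the delay is $0$, we delete the part $|x_2|<d$ of the bar, and attach the \emph{plates} $[-1,1]\times\{\pm d\}$ to the two input arcs.
\item If the delay is $1$, we delete the part $0<x_1<d^2$ of the stem.
\end{itemize}
The resulting sets, still denoted by $\Gamma_{\mathcal C}$, are compact, connected and pairwise disjoint. Let $\Omega_{\mathcal C}$ be the open $\rho$-neighborhood of $\Gamma_{\mathcal C}$, where $\rho<d^2/4$. Let $0\le\chi\le1$ be smooth, $L\Z^2$-periodic, supported in $\bigcup\Omega_{\mathcal C}$ and equal to $1$ near $\bigcup\Gamma_{\mathcal C}$.

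Let $(X_s)$ be the Brownian motion with generator $\Delta$ started at $0$. It reaches a line at distance $l$ before time $t$ with probability $P(t,l):=\mathrm{erfc}\big(l/(2\sqrt t)\big)$. We set
\[
\theta:=P(1,d^2),\qquad\text{so that }1-\theta\sim d^2/\sqrt\pi\text{ as }d\to0.
\]
Writing $f(u)=w(u)^r(1-u)$, with $w(u)=u$ or $w(u)=e^{-1/u}$, we define
\[
a(x):=r^{-1}+w(\theta)^{-r}\chi(x).
\]
The parameters are chosen in the order $d,\rho,L,r$, independently of $p$. Since $w$ is increasing and $w(u)\le u$, for any fixed $\theta'<\theta$ we have, as $r\to\infty$,
\begin{equation}\label{off}
a(x)f(u)\le o(1)\,u\qquad\text{uniformly on }\{u\le\theta'\}\cup\{\chi(x)=0\}.
\end{equation}

\subsection{Control from above}

Let $h(p)=1$, $T:=(1-\gamma)T^-$ and $p':=(1-\gamma)p/L$. Increasing $M$, independently of $L$, we have $|T(\mathcal C)-p'\cdot x|\le M$ in $\Omega_{\mathcal C}$. Define
\[
\mathcal O:=\bigcup_{\mathcal C}\,(T(\mathcal C),\infty)\times\Omega_{\mathcal C},\qquad A(t,x):=\mathbb P\big((t-s,x+X_s)\in\mathcal O\text{ for some }s>0\big).
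\]
The function $A$ is lower semicontinuous and nondecreasing in $t$. It equals $1$ on the sets $(T(\mathcal C),\infty)\times\overline{\Omega_{\mathcal C}}$, because $\Omega_{\mathcal C}$ satisfies an interior ball condition. It solves the heat equation in a backward neighborhood of any other point. For large $L$, the function $E:=e^{t-p'\cdot x}$ satisfies $(\partial_t-\Delta)E\ge E/2$. Since $E\ge e^{-M}$ in $\mathcal O$, optional stopping gives $A\le e^ME$.

We claim that there is $\theta_-<\theta$, independent of $p$, such that
\begin{equation}\label{cold}
A(T(\mathcal C),x)\le\theta_-\qquad\text{for all $\mathcal C$ and all }x\in\overline{\Omega_{\mathcal C}}.
\end{equation}
A hit of $\mathcal O$ at a point of $\Omega_{\mathcal C'}$ requires
\[
0<s<T(\mathcal C)-T(\mathcal C')\le2M+|p'|\,|X_s|.
\]
In particular $\mathcal C'$ must be \emph{earlier} than $\mathcal C$, in the sense that $T(\mathcal C')<T(\mathcal C)$. Outside an event whose probability tends to $0$ as $L\to\infty$, we have $|X_s|\le\sqrt L(1+s)$ for all $s$. A hit then requires $s\le M_0:=2M+1$ and $|X_s|\le(1+M_0)\sqrt L$. For large $L$, this is possible only if $x$ and the point which is hit lie in the zone of the same gate.

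Suppose that this gate has delay $0$. If $\mathcal C$ is an input, the part of $\Omega_{\mathcal C}$ containing $x$ is separated from the other cells' sets by a horizontal strip of width at least $d/2$. If $\mathcal C$ is the output, then by Lemma \ref{circuit} $(i)$ at most one of the two input arcs belongs to an earlier cell. In both cases the earlier sets lie, within the zone, in a half-plane at distance at least $d/2$ from $x$. They are hit with probability at most $P(M_0,d/2)$. This is less than $\theta$ for small $d$, because $1-P(M_0,d/2)$ is of order $d$.

Suppose that the gate has delay $1$. By Lemma \ref{circuit} $(i)$, a hit is possible only if $\mathcal C$ is the output and $s<1-\gamma$. Its probability is at most $P(1-\gamma,d^2-2\rho)$, which is less than $\theta$ for small $\rho$. Taking $L$ large, we obtain \eqref{cold}.

Let $U:=A+\delta E$, where $\delta>0$ satisfies $\theta':=\theta_-+\delta e^M<\theta$. As in subsection \ref{ss:above}, consider a solution $u$ whose datum is compactly supported in $\{\delta e^{-p'\cdot x}>1\}$, and suppose that it has a first contact point with $U$. This point is not in a set $(T(\mathcal C),\infty)\times\overline{\Omega_{\mathcal C}}$, where $U>1$. So $U$ is smooth in a backward neighborhood of it, and there either $\chi=0$ or, by \eqref{cold}, $u=U\le\theta'$. By \eqref{off}, at the contact point,
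\[
0\ge(\partial_t-\Delta)(U-u)\ge\tfrac\delta2E-o(1)(e^M+\delta)E,
\]
which is impossible for large $r$. By approximation, $u\le(e^M+\delta)e^{t-p'\cdot x}$ for a front-like datum. Thus $H_a(p')\le1$, which is the upper bound in \eqref{goal2}.

\subsection{Control from below}

Let $\ep$ be given by Lemma \ref{circuit}, and assume $d\le\ep/2$. Start the Brownian motion at the tip of the stem of a gate. If the delay is $0$, it fails to hit a plate before time $d$ only if it stays in the strip $|x_2|<d$, or reaches $|x_1|=1$, during that time. This has probability at most $Ce^{-1/(Cd)}$, which is less than $1-\theta$ for small $d$. If the delay is $1$, it hits the bar before time $1+\gamma/2$ with probability at least $P(1+\gamma/2,d^2)-o(1)$ as $L\to\infty$, which exceeds $\theta$ for large $L$. These strict inequalities persist for starting points in a small disc around the tip.

For a solution $0\le u\le1$ and a small $\zeta>0$, say that $\mathcal C$ is \emph{lit from time $t$} if $u\ge1-\zeta$ on $[t,\infty)\times\Gamma_{\mathcal C}$. Since $u$ is a nonnegative supersolution of the heat equation, we can fix $\zeta$ and $\theta_+\in(\theta,1-\zeta)$, independent of $r$, with the following property. If the inputs of a gate are lit from time $t$, then $u\ge\theta_+$ in a fixed disc around the tip of its stem at time $t+(1+\frac\gamma2)\times\text{delay}+\frac\ep2$.

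For large $r$, the output is then lit after a further time $\ep/2$. Indeed, fix $\theta_0\in(\theta,\theta_+)$ and a smooth nonlinearity $f_0(u)\le1-u$ on $[0,1]$, which vanishes on $[0,\theta_0]$ and is positive in $(\theta_0,1)$. Near $\Gamma_{\mathcal C}$ we have $af\ge\Lambda_rf_0$, where $\Lambda_r:=(w(\theta_0)/w(\theta))^r\to\infty$. By \cite{AW}, there is $R_0$ such that the solution of $\partial_tv=\Delta v+f_0(v)$ issued from $\theta_+\mathbf 1_{B_{R_0}}$ tends to $1$ locally uniformly. Hence, for some $\tau$ and $R$, the solution with the same datum and zero boundary values on $\partial B_R$ is at least $1-\zeta$ in $[\tau,2\tau]\times B_{2R_0}$. We rescale space by $\Lambda_r^{-1/2}$ and time by $\Lambda_r^{-1}$, and apply this comparison repeatedly along $\Gamma_{\mathcal C}$. The set $\Gamma_{\mathcal C}$ is covered after $O(\Lambda_r^{1/2})$ steps of duration $\tau/\Lambda_r$, that is in a time tending to $0$. Repeating the comparison at each point keeps $u\ge1-\zeta$ there at all later times.

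Finally, let $h(p)=1$, and let $u$ have a front-like datum in the direction $p/|p|$. The values of $T^+$ at the output and at the inputs of a gate differ by at most a constant $M_1$. After a shift in time, Theorem \ref{th:spread} shows that each cell with $-M_1\le T^+(\mathcal C)\le0$ is lit from time $T^+(\mathcal C)$. By Lemma \ref{circuit} $(ii)$ and induction over time intervals of length $\ep$, the same holds for all cells with $T^+(\mathcal C)\ge0$. As in subsection \ref{ss:below}, we conclude that $H_a((1+2\gamma)p/L)\ge1$. This is the lower bound in \eqref{goal2}, and Theorem \ref{plane} is proved.\qed

\end{document}
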